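# Multiscaling in Statistically Steady Solutions of the Magnetohydrodynamic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional incompressible MHD equations, with no mean field and no added friction, have statistically steady states whose structure functions multiscale. The force acts only on the shell $|\mathbf k|=1$ and has finite memory. At small magnetic Prandtl number the velocity, the Elsässer variables and the current multiscale; at large magnetic Prandtl number the magnetic field, the Elsässer variables and the vorticity do. For every real order $p>1$ we obtain upper and lower bounds that match up to constants, uniformly in the large Reynolds number and throughout the dissipation range. The exponents obey an exact formula and are strictly concave in $p$. Extended self similarity (ESS) and generalized extended self similarity (GESS) follow. A suitable force brings the exponents arbitrarily close to any admissible concave curve, including that of She and Leveque. The fields in these states have three components and depend on two coordinates.

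---

Kolmogorov's theory [1], applied to magnetohydrodynamic (MHD) turbulence, makes the exponents of structure functions linear in their order. Basu, Sain, Dhar and Pandit [2] found nonlinear exponents, ESS and GESS in simulations of the three-dimensional MHD equations ($3d$MHD) and of a shell model. Larger simulations have confirmed this multiscaling [3], also below the viscous cutoff [4]. Analytical results concern other systems. They include perturbative expansions for passive scalars and stochastic shell models [5], a solvable shell model [6], bifractal scaling for the Burgers equation [7], and rough weak solutions of the ideal equations [8]. Armstrong and Zahedi [9] recently proved anomalous scaling, to leading order in a small parameter, for a scalar in a prescribed multiscale flow. We know of no proof of multiscaling for viscous, resistive MHD driven at large scales. We give one here, with exact exponents, for a class of steady states at small or large magnetic Prandtl number.

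Two known ideas underlie the proof. Chertkov and others [10] showed, at a physical level of rigor, that smooth stirring combined with a *postulated* linear friction makes a passive scalar multiscale; our Eq. (1) has the form of their result. Joule damping is known to act at a scale-independent rate, but it is nonlocal and anisotropic [11]. We show that zero-mean magnetic pulses turn it, or its viscous counterpart, into an isotropic friction, up to a smoothing remainder that we control uniformly in the Reynolds number.

Let $\mathcal S_p^a(r)=\langle|\mathbf a(\mathbf x+\mathbf r)-\mathbf a(\mathbf x)|^p\rangle$, with the average taken over position, time, the random force and the direction of $\mathbf r$. The field $\mathbf a$ is the velocity $\mathbf v$, the magnetic field $\mathbf b$, one of their curls, or $\mathbf Z^\pm=\mathbf v\pm\mathbf b$. Multiscaling means that $\mathcal S_p^a\sim r^{\zeta_p}$ with $\zeta_p$ nonlinear in $p$. ESS is the relation $\mathcal S_p^a\sim(\mathcal S_3^a)^{\zeta_p/\zeta_3}$. GESS [12] asserts that $\mathcal G_p^a=\mathcal S_p^a/(\mathcal S_3^a)^{p/3}$ obeys $\mathcal G_p^a\sim(\mathcal G_q^a)^{\rho_{pq}}$ even in the dissipation range, where
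$$\rho_{pq}=\frac{\zeta_p-p\zeta_3/3}{\zeta_q-q\zeta_3/3}.$$

We fix one of the two viscosities at an arbitrary value $\mu>0$ and let the other, $\kappa$, be small. In case I the fluid viscosity is $\nu_v=\kappa$ and the magnetic viscosity is $\nu_b=\mu$. In case II, $\nu_b=\kappa$ and $\nu_v=\mu$. We put $\ell=\sqrt\kappa$. We write $X\asymp X'$ if $X/X'$ lies between two positive constants independent of $r$ and $\kappa$.

Our results are as follows. The force, given in Table I, has a stirring strength $\sigma>0$ and a pulse strength $\gamma$. The latter may be constant, or random with values in an interval $[\gamma_-,\gamma_+]\subset(0,\infty)$. Let $\alpha,\alpha'$ be independent $N(0,\sigma^2)$ variables, and let $A_1,A_2,\dots$ be independent copies of
$$A=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \alpha'&1\end{pmatrix}.$$
Define $\zeta_p$ by
$$\Lambda(\zeta_p)=-\ln\mathbb E\,e^{-p\gamma},\qquad \Lambda(q)=\lim_{n\to\infty}\frac1n\ln\mathbb E\|A_n\cdots A_1\|^q.\tag{1}$$

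**Theorem.** *The exponents $\zeta_p$ are strictly increasing and strictly concave, with $\zeta_0=0$. Suppose that $\zeta_1<1$. For $0<\kappa\le1$, $3d$MHD with the force of Table I has a smooth, homogeneous, statistically steady state with the following property. For each $p>1$ there are $r_0,\kappa_0>0$ such that*
$$\mathcal S_p^a(r)\asymp r^p\,[\max(r,\ell)]^{\zeta_p-p},\qquad 0<r\le r_0,\quad 0<\kappa\le\kappa_0.\tag{2}$$
*Here $\mathbf a$ is any of $\mathbf v,\mathbf Z^\pm,\nabla\times\mathbf b$ in case I, and any of $\mathbf b,\mathbf Z^\pm,\nabla\times\mathbf v$ in case II.*

The condition $\zeta_1<1$ holds if $\gamma_+<\Lambda(1)$. For example, the constant $\gamma=\Lambda(1)/3$ gives $\zeta_3=1$, with $\zeta_p>p/3$ for $0<p<3$ and $\zeta_p<p/3$ for $p>3$.

For $r\ge\ell$, Eq. (2) reads $\mathcal S_p^a\asymp r^{\zeta_p}$, which gives multiscaling and ESS. For all small $r$ it gives
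$$\mathcal G_p^a\asymp[\max(r,\ell)]^{\zeta_p-p\zeta_3/3}\asymp(\mathcal G_q^a)^{\rho_{pq}},\qquad p,q>1,\quad q\ne3.$$
Thus real-space GESS holds, up to bounded factors, across the crossover and down to $r=0$. The limit $r\to0$ also yields $\langle|\nabla\mathbf a|^p\rangle\asymp\kappa^{(\zeta_p-p)/2}$.

The exponents do not depend on either viscosity, but they do depend on the force.

**Corollary.** *Let $\zeta^*_p$ be concave and nondecreasing, with $0\le\zeta_p^*\le p$. Given $P,\epsilon>0$, one can choose $\sigma$ and the law of $\gamma$ so that $\zeta_1<1$ and $|\zeta_p-\zeta_p^*|<\epsilon$ for $0\le p\le P$.*

This includes the She-Leveque curve $p/9+2[1-(2/3)^{p/3}]$ [13], near which the magnetic exponents of Ref. [2] lie.

We now turn to the equations. In a periodic box of side $2\pi$, with $\nabla\cdot\mathbf v=\nabla\cdot\mathbf b=0$, they are
$$\begin{aligned}\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v-\mathbf b\cdot\nabla\mathbf b&=-\nabla p^*+\nu_v\Delta\mathbf v+\mathbf f,\\ \partial_t\mathbf b+\mathbf v\cdot\nabla\mathbf b-\mathbf b\cdot\nabla\mathbf v&=\nu_b\Delta\mathbf b+\mathbf g.\end{aligned}\tag{3}$$
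We take $\mathbf v=(u,v_3)$ and $\mathbf b=(h,b_3)$ independent of $x_3$. Put $(w,\theta)=(v_3,b_3)$ in case I and $(w,\theta)=(b_3,v_3)$ in case II. If the vertical force $s$ acts on $w$ alone, then in both cases
$$\begin{aligned}\partial_tw+u\cdot\nabla w&=h\cdot\nabla\theta+\kappa\Delta w+s,\\ \partial_t\theta+u\cdot\nabla\theta&=h\cdot\nabla w+\mu\Delta\theta.\end{aligned}\tag{4}$$

Time is divided into cycles, each made of four stages of unit length. The first two stages are alternating random shears, as in Ref. [14].

**Table I.** One cycle. Here $t\in[0,1]$ is the time within a stage. Those of $u,h,s$ that are not listed vanish.

| Stage | Field |
|---|---|
| 1 | $u=\chi(t)(\alpha_1\cos x_2+\alpha_2\sin x_2)\,e_1$ |
| 2 | $u=\chi(t)(\alpha_3\cos x_1+\alpha_4\sin x_1)\,e_2$ |
| 3 | $h=\sqrt{\mu\gamma}\,\sum_{j=1}^4\chi_j(t)\,h_j$ |
| 4 | $s=\chi(t)[\cos(x_1+\phi_1)+\cos(x_2+\phi_2)]$ |

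The functions $\chi,\chi_j\ge0$ are smooth and supported in $[1/4,3/4]$, with $\int\chi=\int\chi_j^2=1$. The $\chi_j$ have disjoint supports. The fields $h_j$ are $e_1\cos x_2$, $e_1\sin x_2$, $e_2\cos x_1$ and $e_2\sin x_1$, so
$$\sum_jh_j\otimes h_j=I.\tag{5}$$
The $\alpha_i$ are $N(0,\sigma^2)$ and the $\phi_i$ are uniform angles. These variables and $\gamma$ are independent and are drawn afresh in each cycle.

The horizontal forces are $f_\perp=\partial_tu+\nu_vu$ and $g_\perp=\partial_th+\nu_bh$. At most one shear is present at any time, so the horizontal nonlinear terms vanish. Every solution of (4) therefore gives an exact solution of (3), with $p^*=0$ and with both forces on the shell $|\mathbf k|=1$.

We first study the exponents. Results like the next lemma are classical [15]; we include a short proof.

**Lemma 1.** *The function $\Lambda$ is a strictly convex, increasing bijection of $[0,\infty)$. For $q>0$ there is a function $V_q(r)\asymp|r|^q$ on $\mathbb R^2$, homogeneous of degree $q$ and locally Hölder of order $\min(q,1)$, such that $\mathbb EV_q(Ar)=e^{\Lambda(q)}V_q(r)$.*

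*Proof.* For unit vectors $e,e'$, the quantity $\mathbb E|e'\cdot Ae|^q$ is continuous. It is positive because $Ae$ is not confined to a line through the origin. Taking for $e'$ the top right singular vector of a matrix $B$, we get $\mathbb E|BAe|^q\ge c\|B\|^q$.

Hence $m_n=\mathbb E\|A_n\cdots A_1\|^q$ satisfies
$$c\,m_nm_k\le m_{n+k+1}\le m_1m_{n+k}\le m_1m_nm_k.$$
By Fekete's lemma $\Lambda$ exists and $m_n\asymp e^{n\Lambda(q)}$. The functions $e^{-n\Lambda(q)}\mathbb E|A_n\cdots A_1r|^q$ are then uniformly comparable to $|r|^q$ and uniformly locally Hölder. A subsequential limit of their Cesàro means is the required $V_q$.

Let $0\le q_0<q_1$, $V_0=1$ and $V=(V_{q_0}V_{q_1})^{1/2}$. The Cauchy-Schwarz inequality gives
$$\mathbb EV(Ar)\le e^{[\Lambda(q_0)+\Lambda(q_1)]/2}V(r).$$
Equality at $r\ne0$ would make $V_{q_1}(Ar)/V_{q_0}(Ar)$ almost surely constant, which is impossible because $|Ar|$ is unbounded. By compactness of the unit circle, the inequality holds with an extra factor smaller than 1. Iteration gives $\Lambda(\frac{q_0+q_1}2)<\frac12[\Lambda(q_0)+\Lambda(q_1)]$. Being a limit of convex functions, $\Lambda$ is thus strictly convex. Finally $\Lambda(0)=0$, and $\Lambda\ge0$ because $\det A=1$, so $\Lambda$ is an increasing bijection. ∎

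The right side of the first equation in (1) is concave and strictly increasing in $p$. The first assertion of the Theorem follows.

We next estimate solutions $Y=(w,\theta)$ of (4) with zero spatial mean. Let $1<p<\infty$ and $0\le\kappa\le1$. We denote the norms of $L^p$ and $W^{j,p}$ on the two-dimensional torus by $\|\cdot\|_p$ and $\|\cdot\|_{j,p}$. Constants $c,C$ are nonrandom and independent of $\kappa$. The letter $M$ denotes a bound polynomial in the $|\alpha_i|$ of the current cycle. It has all moments and is independent of earlier cycles.

We use two standard facts [16].

(i) *Maximal regularity.* The map $f\mapsto\nabla\nabla\int_0^te^{\mu(t-t')\Delta}f\,dt'$ is bounded on space-time $L^p$ over $[0,T]$, uniformly for $T\le2$.

(ii) *Symbol calculus.* A symbol $m(x,k)$ has order $d$ if $|\partial_x^i\partial_k^jm|\le C_{ij}(1+|k|)^{d-|j|}$. The operator $\mathrm{Op}(m)f=\sum_km(x,k)\hat f_ke^{ik\cdot x}$ then maps $L^p$ to $W^{-d,p}$. If $m'$ has order $d'$, then $\mathrm{Op}(m)\mathrm{Op}(m')-\mathrm{Op}(mm')$ has order $d+d'-1$. The bounds depend on the symbols only through the $C_{ij}$. Symbols singular at $k=0$ are cut off in $|k|<1$, which does not affect functions of zero mean.

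Let $G^\kappa(t)$, $0\le t\le4$, be the solution operator of (4) with $s=0$ during one cycle.

**Lemma 2.** *Stages 1, 2 and 4 are contractions in $L^p$. Moreover,*
$$\|G^\kappa(t)Y\|_p\le C\|Y\|_p,\qquad \|G^\kappa(t)Y\|_{1,p}\le M\|Y\|_{1,p},$$
$$\|[G^\kappa(t)-G^0(t)]Y\|_p\le M\ell\,\|Y\|_{1,p}.$$

*Proof.* It suffices to treat each stage separately. In stages 1, 2 and 4 the components decouple. By the Feynman-Kac formula, each is a Brownian average of its initial value composed with a map $(x_1,x_2)\mapsto(x_1+\varphi(x_2),x_2+\text{const})$, or the same with the coordinates exchanged. These maps preserve area, and their first and second derivatives are bounded by $M$. This gives the contraction and the first two bounds.

The maps for diffusivities $\kappa$ and $0$ differ by at most $M\ell$ times the maximum modulus of a standard Brownian path. Their convex combinations have the same form and so also preserve area. Integrating the gradient along these combinations gives the third bound.

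In stage 3 write $D=h\cdot\nabla$, so that $Dw=\nabla\cdot(hw)$. For later use we allow sources $s_w,s_\theta$:
$$\begin{aligned}w(t)&=e^{\kappa t\Delta}w(0)+\int_0^te^{\kappa(t-t')\Delta}(D\theta+s_w)\,dt',\\ \theta(t)&=e^{\mu t\Delta}\theta(0)+\int_0^te^{\mu(t-t')\Delta}(Dw+s_\theta)\,dt'.\end{aligned}\tag{6}$$
Since $h=0$ for $t<1/4$, fact (i) gives, for $j=0,1$,
$$\int_0^t\|D\theta\|_{j,p}^p\le C\|\theta(0)\|_p^p+C\int_0^t\left(\|w\|_{j,p}^p+\|s_\theta\|_{j,p}^p\right).$$
Picard iteration and Gronwall's inequality now give a unique solution, also for $\kappa=0$, with
$$\sup_t\|w\|_{j,p}\le C\Big(\|w(0)\|_{j,p}+\|\theta(0)\|_p+\sup_t\|(s_w,s_\theta)\|_{j,p}\Big).\tag{7}$$
The bounds on $\theta$ follow from (6), because $\nabla e^{\mu t\Delta}$ has norm at most $Ct^{-1/2}$.

Without sources, the difference of the solutions for $\kappa$ and $0$ obeys (6) with zero data and with the extra term
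$$(e^{\kappa t\Delta}-1)w(0)+\int_0^t(e^{\kappa(t-t')\Delta}-1)D\theta^0\,dt'$$
in the first line. Its $L^p$ norm is at most $C\ell\|Y\|_{1,p}$, and the same Gronwall argument applies. ∎

The next lemma is the main step. It extracts a friction from equations that contain none.

**Lemma 3.** *Stage 3 maps $Y=(w_0,\theta_0)$ to $(e^{-\gamma}e^{\kappa\Delta}w_0,\,0)+RY$, where $\|RY\|_{1,p}\le C\|Y\|_p$.*

*Proof.* Define
$$U(t,x,k)=\exp\Big[-\int_0^t\frac{(h\cdot k)^2}{\mu|k|^2}\,dt'\Big],$$
$$W=\mathrm{Op}(Ue^{-\kappa t|k|^2})w_0,\qquad \Theta=-(\mu\Delta)^{-1}DW.$$
The symbol $U$ has order 0. It equals 1 for $t\le1/4$, and by (5) it equals $e^{-\gamma}$ at $t=1$. The pair $(W,\Theta)$ solves (6) with data $(w_0,0)$ and with sources $s_\theta=\partial_t\Theta$ and
$$s_w=\big[\mathrm{Op}(e^{-\kappa t|k|^2}\partial_tU)w_0-D\Theta\big]-\mathrm{Op}\big(\kappa e^{-\kappa t|k|^2}(2ik\cdot\nabla_xU+\Delta_xU)\big)w_0.$$
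Both sources vanish for $t\le1/4$. For $t\ge1/4$, the symbols $e^{-\kappa t|k|^2}$ and $\kappa|k|^2e^{-\kappa t|k|^2}$ have order 0 uniformly in $\kappa$. Hence $s_\theta$ and the last term of $s_w$ are operators of order $-1$ applied to $w_0$. So is the bracket, because $-D(\mu\Delta)^{-1}D$ has leading symbol
$$-\frac{(h\cdot k)^2}{\mu|k|^2}=\frac{\partial_tU}U.$$
Thus $\|(s_w,s_\theta)\|_{1,p}\le C\|w_0\|_p$.

Apply (7) with $j=1$ to $(w-W,\theta-\Theta)$, whose data are $(0,\theta_0)$. This bounds the first component of $RY$. The second component is $\theta(1)=e^{\mu\Delta/4}\theta(3/4)$, which is bounded in $W^{1,p}$ by Lemma 2 and heat smoothing. ∎

Write $G_n=G_n^\kappa$ for the operator $G^\kappa(4)$ of cycle $n$.

**Lemma 4.** *For every realization, $\|G_n\cdots G_1Y\|_p\le Ce^{-cn}\|Y\|_p$.*

*Proof.* Consider first $p=2$, and start stage 3 with $\|Y(0)\|_2=1$. The energy lost is
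$$d^2=1-\|Y(1)\|_2^2=2\int_0^1\left(\kappa\|\nabla w\|_2^2+\mu\|\nabla\theta\|_2^2\right)dt.$$
The first of Eqs. (4) shows that $w(t)-w(1)=O(d)$ in $H^{-1}$. Multiplying the second by $\chi_j$ and integrating in time, we get
$$\sqrt{\mu\gamma}\;h_j\cdot\nabla\!\int\chi_j^2w\,dt=-\int(\chi_j'\theta+\mu\chi_j\Delta\theta)\,dt=O(d)\quad\text{in }H^{-1}.$$
Hence $h_j\cdot\nabla w(1)=O(d)$ in $H^{-2}$, and by (5), $w(1)=O(d)$ in $H^{-1}$. Also $\|\theta(1)\|_2=O(d)$, by Poincaré's inequality and because $\|\theta\|_2$ does not increase on $[3/4,1]$.

By Lemma 3, the modes of $w(1)$ with $|k|>K$ have total norm at most $e^{-\gamma_-}+C/K$. Therefore
$$1-d^2\le(e^{-\gamma_-}+C/K)^2+CK^2d^2.$$
A large fixed $K$ gives $d\ge c$, which proves the lemma for $p=2$.

For other $p$, Lemmas 2 and 3 give $G_n=G_n'+R_n'$. Here $G_n'$ has norm at most $e^{-\gamma_-}$ on $L^p$, and $R_n'$ is bounded from $L^q$ to $W^{1,q}$ for every $1<q<\infty$. If $p>2$, Sobolev embedding shows that $R_n'$ maps $L^2$ to $L^p$. Sorting by the last occurrence of $R'$, we have
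$$G_n\cdots G_1=G_n'\cdots G_1'+\sum_jG_n'\cdots G_{j+1}'R_j'\,G_{j-1}\cdots G_1.$$
By the $L^2$ result each term has norm at most $Ce^{-cn}$, and the factor $n+1$ is absorbed by decreasing $c$. If $p<2$, then $R_n'$ maps $L^p$ to $L^2$, and we sort by the first occurrence instead. ∎

We can now construct the steady state. The source in cycle $n$ adds
$$\xi_n=\big(c_\kappa[\cos(x_1+\phi_1)+\cos(x_2+\phi_2)],\,0\big),\qquad c_\kappa=\int_0^1\chi(t)e^{-\kappa(1-t)}dt=1-O(\kappa).$$
At the start of cycle $n$ we take
$$Y_n^\kappa=\sum_{j<n}G_{n-1}\cdots G_{j+1}\xi_j.$$
By Lemma 4 the series converges, with $\|Y_n^\kappa\|_p\le C$ for every realization. It attracts all zero-mean solutions of (4) exponentially, and for $\kappa>0$ it is smooth by parabolic regularity. It is a fixed function of the earlier, independent cycles, so it is stationary and ergodic in $n$. Uniform random shifts of the origins of space and time make the state homogeneous and stationary in continuous time, without changing $\mathcal S_p^a$.

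Fix $p>1$ and put $\zeta=\zeta_p$ and $z=\zeta/p$. By concavity, $0<z\le\zeta_1<1$. For $r\in\mathbb R^2$ let $\delta_rf=f(\cdot+r)-f$. We write $[X]=(\mathbb E\|X\|_p^p)^{1/p}$, and $[X]_1$ for the same expression with the $W^{1,p}$ norm.

**Lemma 5.** *For $\kappa=0$, $F(r)=[\delta_rw_n^0]\asymp|r|^z$ when $|r|\le1$.*

*Proof.* We use barriers built from the $V_q$, in the manner of Baxendale and Stroock [17]. By Lemma 3,
$$w_{n+1}=e^{-\gamma}\,w_n\circ\Phi+\psi_n,\qquad\|\psi_n\|_{1,p}\le C,$$
where $\Phi$ is the backward map of the two shears. Both $\gamma$ and $\Phi$ are independent of $w_n$.

In the integral of $|\delta_r(w_n\circ\Phi)|^p$, change variables one shear at a time. The laws of $(\alpha_1,\alpha_2)$ and $(\alpha_3,\alpha_4)$ are rotation invariant. Hence, at every position, the new separation $r'$ has the law
$$r_2'=r_2+2\alpha'\sin(r_1/2),\qquad r_1'=r_1+2\alpha\sin(r_2'/2).$$
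Put $\lambda=\mathbb Ee^{-p\gamma}<1$, $\mathcal PQ(r)=\lambda\,\mathbb EQ(r')$ and $Q=F^p$. Stationarity and Minkowski's inequality give
$$|F-(\mathcal PQ)^{1/p}|\le C|r|.\tag{8}$$
The function $F$ is bounded. The last injection is symmetric in law and independent of the rest of $w_n$, so convexity gives
$$F(r)\ge[\delta_r\xi_{n-1}]\ge c|r|,\qquad |r|\le1.\tag{9}$$

We have $|r'|\le M|r|$ and $|r'-Ar|\le M|r|^3$. Let $\omega(q)=\lambda e^{\Lambda(q)}$, so that $\omega(\zeta)=1$ and $\omega(q)>1$ for $q>\zeta$. For $q\ge\zeta$ and $0<\beta\le2\min(\zeta,1)$, Lemma 1 gives
$$\mathcal PV_q=\omega(q)V_q+O(|r|^{q+\beta})\quad\text{as }r\to0.\tag{10}$$
The same holds for the truncation $\tilde V_q=V_q1_{|r|\le r_*}$ at any fixed $r_*>0$, since $V_q-\tilde V_q\le C|r|^{q+\beta}$.

We also use a comparison principle. Suppose that $J$ is bounded above, that $J\le0$ outside a disc, and that $J\le\eta(r)\,\mathcal PJ$ inside it, with $\eta\ge0$ and $\lambda\sup\eta<1$. Then $\sup J_+\le\lambda\sup\eta\,\sup J_+$, so $J\le0$.

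*Upper bound.* Require also $\beta\le(p-\zeta)/p$. In (8) use
$$(x+y)^p\le(1+\epsilon)^{p-1}(x^p+\epsilon^{1-p}y^p)$$
with $\epsilon=|r|^\beta$. For $|r|\le1$ this gives
$$Q\le(1+C|r|^\beta)\,\mathcal PQ+C|r|^{\zeta+\beta}.$$
Let $\Psi=V_\zeta-\tilde V_{\zeta+\beta/2}$, with $r_*$ so small that $\Psi\ge V_\zeta/2$. By (10), in a small disc,
$$(1+C|r|^\beta)\,\mathcal P\Psi+C|r|^{\zeta+\beta}=\Psi-[\omega(\zeta+\beta/2)-1]V_{\zeta+\beta/2}+O(|r|^{\zeta+\beta})\le\Psi.$$
Choose $K\ge1$ with $K\Psi\ge Q$ outside this disc. Comparison with $J=Q-K\Psi$ gives $Q\le C|r|^\zeta$.

*Absence of cancellation.* The remainders $\psi_n$ might in principle cancel the growth of gradients. We exclude this by proving that $F(r)/|r|\to\infty$ as $r\to0$.

Condition on the event $\Omega_L$ that $\alpha_1^2+\alpha_2^2\ge L^2$ in cycle 0. This preserves rotation invariance and the independence of the cycles. Let $F_n$ be the conditional value of $[\delta_rw_n]$, and let
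$$l_n=\liminf_{r\to0}F_n(r)/V_p(r)^{1/p}.$$
The bound on $\psi_n$ holds for every realization. Thus $F_{n+1}\ge(\mathcal PF_n^p)^{1/p}-C|r|$ for $n\ge1$, with $C$ independent of $L$.

The same inequality holds for $n=0$, with $F_0=F$ and with $\alpha$ replaced by a symmetric variable obeying $\mathbb E|\alpha|^p\ge cL^p$. In that step, for every unit vector $(y_1,y_2)$,
$$\mathbb E|Ay|^p\ge\mathbb E|\alpha|^p\,\mathbb E|y_2+\alpha'y_1|^p\ge cL^p.$$
Fatou's lemma, (9) and Lemma 1 now give
$$l_1\ge cL-C,\qquad l_{n+1}\ge\omega(p)^{1/p}\,l_n-C.$$
Since $\omega(p)>1$, a large fixed $L$ makes $l_n\to\infty$. The claim follows because $F^p\ge\mathbb P(\Omega_L)F_n^p$ for every $n$.

*Lower bound.* Fix $q\in(\zeta,p)$ and $\epsilon>0$ with $(1-\epsilon)\omega(q)>1$, and take $r_*=1$. By the claim and (8), $Q\ge(1-\epsilon)\mathcal PQ$ in a small disc. By (10), $\tilde V_q\le(1-\epsilon)\mathcal P\tilde V_q$ there. By (9), $c\tilde V_q\le Q$ outside the disc if $c$ is small. Comparison gives $Q\ge c|r|^q$ for $|r|\le1$.

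Now decrease $\beta$ so that $\beta\le1-q/p$. The error in (8) is then at most $C|r|^\beta F$, so $Q\ge(1-C|r|^\beta)\mathcal PQ$ near $0$. By (10), $\tilde V_\zeta+\tilde V_{\zeta+\beta/2}$ obeys the reverse inequality near $0$. A last comparison gives $Q\ge c|r|^\zeta$. ∎

*Proof of the Theorem.* Let $N(r)=r[\max(r,\ell)]^{z-1}$, so that the right side of (2) is $N^p$.

By Lemma 3, $\theta_n^0$ is bounded in $W^{1,p}$. Lemma 5 and mollification at any scale $\varrho\le1$ therefore give a splitting, independent of cycle $n$,
$$Y_n^0=Y'+Y'',\qquad[Y']\le C\varrho^z,\qquad[Y'']_1\le C\varrho^{z-1}.\tag{11}$$
With $\varrho=\ell$, Lemma 2 yields $[(G_n^\kappa-G_n^0)Y_n^0]\le C\ell^z$. We also have
$$Y_{n+1}^\kappa-Y_{n+1}^0=G_n^\kappa(Y_n^\kappa-Y_n^0)+(G_n^\kappa-G_n^0)Y_n^0+O(\kappa).$$
Summing with Lemma 4, we find
$$[Y_n^\kappa-Y_n^0]\le C\ell^z.\tag{12}$$

Thus $Y_n^\kappa$ also has a splitting (11) whenever $\ell\le\varrho\le1$. Stage 4 is diffusive, so $\|G_n^\kappa Y'\|_{1,p}\le C\ell^{-1}\|Y'\|_p$. Using this for $Y'$ and Lemma 2 for $Y''$, at $\varrho=\ell$, we get $[Y_{n+1}^\kappa]_1\le C\ell^{z-1}$. By Lemma 2, the splitting and this gradient bound persist throughout the cycle. We use the splitting at $\varrho=|r|$ if $|r|\ge\ell$, and the gradient bound otherwise. At all times, therefore,
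$$[\delta_rY^\kappa(t)]\le CN(|r|),\qquad|r|\le1.\tag{13}$$

In the first quarter of stage 1 the fields only diffuse. There $[w^\kappa(t)-w_n^0]\le C\ell^z$, by (12) and the gradient bound. Lemma 5 then gives $[\delta_rw^\kappa(t)]\ge c|r|^z$ for $K\ell\le|r|\le1$, with $K$ a large constant. Assume $2K\ell\le1$. For $|r|<K\ell$, choose an integer $m$ with $m|r|\in[K\ell,2K\ell]$ and use $[\delta_{mr}w]\le m[\delta_rw]$. During this quarter stage we obtain
$$[\delta_rw^\kappa(t)]\ge cN(|r|),\qquad|r|\le1.\tag{14}$$

The increments of $\theta$ are $O(|r|)$ during the same interval, and those of $u$, $h$ and their curls are always $O(|r|)$ in the norm $[\cdot]$. Such terms are negligible, because $N(r)/r\to\infty$ as $r,\kappa\to0$. Equations (13) and (14) thus give both bounds in (2), for horizontal separations, for $\mathbf Z^\pm$ and for the field whose third component is $w$.

The curl of the other field has horizontal components $(\partial_2\theta,-\partial_1\theta)$. It remains to show that
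$$T(r)=\Big(\int_0^4[\delta_r\nabla\theta]^p\,dt\Big)^{1/p}\asymp N(|r|).$$
At the start of a cycle, $\theta$ has just diffused for a unit time. Hence $\|\theta\|_{2,p}\le M$ during stages 1 and 2, by the Feynman-Kac formula. In stages 3 and 4, apply $\delta_r\nabla$ to the second of Eqs. (6), and use fact (i) with $[\delta_r(hw)]\le CN$. This gives $T\le CN$.

Conversely, let $w_+$ be the value of $w$ at the end of stage 3, and let $R_w$ be the first component of the remainder in Lemma 3. Eliminating the initial value between that lemma and (6), we find
$$(e^\gamma-1)\,w_+=e^\gamma R_w-\int_0^1e^{\kappa(1-t)\Delta}\,h\cdot\nabla\theta\,dt.$$
By fact (i), $\nabla\theta$ is bounded in space-time $L^p$ on the support of $h$. Taking increments therefore gives $[\delta_rw_+]\le CT+C|r|$. On the other hand, $w_{n+1}$ equals $e^{\kappa\Delta}w_+$ plus a smooth injection, so (14) gives $[\delta_rw_+]\ge cN-C|r|$. Hence $T\ge cN$ for small $|r|$ and $\kappa$.

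Finally, increments depend only on the horizontal projection of $\mathbf r$. The function $N$ is increasing, with $N(r/2)\ge N(r)/2$, and a fixed fraction of directions have a projection longer than $r/2$. Averaging over directions gives (2). ∎

*Proof of the Corollary.* Under successive shears, the most recently updated coordinate of a vector obeys $y_{m+1}=\alpha y_m+y_{m-1}$, with a fresh $\alpha$ at each step. A centered Gaussian is symmetric and unimodal, so $\mathbb E|\alpha y+y'|^q\ge\mathbb E|\alpha y|^q$. Each shear has norm at most $1+|\alpha|$. Hence
$$2\ln\mathbb E|\alpha|^q\le\Lambda(q)\le2\ln\mathbb E(1+|\alpha|)^q,$$
and $\Lambda(q)/(2\ln\sigma)\to q$ as $\sigma\to\infty$.

On $[0,P]$, approximate $\zeta_p^*$ by the minimum of finitely many lines $a_ip+c_i$, with $0<a_i<1$, $c_i\ge0$ and $c_1=0$. This is done by interpolating linearly and perturbing the slopes. Let $\gamma=2a_i\ln\sigma$ with probability proportional to $\sigma^{-2c_i}$. Then
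$$\frac{-\ln\mathbb Ee^{-p\gamma}}{2\ln\sigma}\to\min_i(a_ip+c_i).$$
By (1) and monotonicity, $\zeta_p$ has the same limit, uniformly on $[0,P]$. The limit of $\zeta_1$ is at most $a_1<1$. ∎

To summarize, multiscaling, ESS and real-space GESS, observed numerically in Ref. [2], hold rigorously for a class of steady states of $3d$MHD. The small scales are generated by the equations, since the force occupies a single shell. The Corollary shows that the equations and large-scale forcing alone do not select the She-Leveque curve or any other.

Two limitations should be stated. (1) Our states are independent of one coordinate and are driven by a specially timed force. We do not claim that they are isotropic, or stable to general three-dimensional perturbations. (2) Their scaling range opens as the magnetic Prandtl number tends to zero or infinity, and it does not carry a constant energy flux, since $\kappa\langle|\nabla w|^2\rangle\asymp\kappa^{\zeta_2/2}\to0$. We have therefore not derived the exponents of the isotropic cascade at Prandtl number near 1 that was simulated in Ref. [2], nor those of its shell model.

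**References**

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] A. Basu, A. Sain, S. K. Dhar and R. Pandit, Phys. Rev. Lett. **81**, 2687 (1998); arXiv:chao-dyn/9710011.

[3] W.-C. Müller and D. Biskamp, Phys. Rev. Lett. **84**, 475 (2000); G. Sahoo, P. Perlekar and R. Pandit, New J. Phys. **13**, 013036 (2011).

[4] J. Cho, A. Lazarian and E. T. Vishniac, Astrophys. J. **595**, 812 (2003).

[5] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); A. A. Mailybaev, arXiv:2608.25167.

[6] A. A. Mailybaev, Commun. Math. Phys. **388**, 469 (2021).

[7] A. Boritchev, Geom. Funct. Anal. **23**, 1730 (2013).

[8] M. Novack and V. Vicol, Invent. Math. **233**, 223 (2023); M. Giardi and L. Székelyhidi Jr., arXiv:2609.19506.

[9] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[10] M. Chertkov, Phys. Fluids **10**, 3017 (1998); K. Nam, T. M. Antonsen, P. N. Guzdar and E. Ott, Phys. Rev. Lett. **83**, 3426 (1999); Z. Neufeld, C. López, E. Hernández-García and T. Tél, Phys. Rev. E **61**, 3857 (2000). For an effective friction produced by a reaction term, see M. Chertkov, arXiv:chao-dyn/9809010.

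[11] H. K. Moffatt, J. Fluid Mech. **28**, 571 (1967). For two-dimensional, three-component states in this setting, see B. Favier, F. S. Godeferd, C. Cambon and A. Delache, Phys. Fluids **22**, 075104 (2010).

[12] R. Benzi *et al.*, Phys. Rev. E **48**, R29 (1993); Physica D **96**, 162 (1996).

[13] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994).

[14] R. T. Pierrehumbert, Chaos Solitons Fractals **4**, 1091 (1994).

[15] H. Kesten, Acta Math. **131**, 207 (1973); Y. Guivarc'h and É. Le Page, Ann. Inst. H. Poincaré Probab. Stat. **52**, 503 (2016).

[16] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968), Ch. IV; E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Ch. VI; M. Ruzhansky and V. Turunen, *Pseudo-Differential Operators and Symmetries* (Birkhäuser, 2010), Ch. 4.

[17] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).
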